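# A short proof of Pitts's theorem on regular maximal abelian subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitts proved that a regular maximal abelian subalgebra $D$ of a unital C\*-algebra $A$ has a unique pseudo-expectation, that its left kernel is the largest ideal of $A$ meeting $D$ trivially, and that $D$ norms $A$ when this ideal is zero. We give a short, elementary proof of the whole theorem, with no separability assumption. Beyond basic C\*-algebra theory, it uses only the defining properties of the injective envelope.

## 1. The theorem and its earlier proofs

Let $A$ be a unital C\*-algebra and $D\subseteq A$ an abelian C\*-subalgebra containing the unit. The set of *normalizers* is
$$N=\{v\in A: vDv^*\cup v^*Dv\subseteq D\}.$$
It contains $D$ and is closed under products and adjoints. For $v\in N$ we have $v^*v,\,vv^*\in D$. The subalgebra $D$ is *regular* if $\operatorname{span}N$ is dense in $A$. Ideals are closed and two-sided unless stated otherwise.

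A *pseudo-expectation* is a unital completely positive map from $A$ into the injective envelope $I(D)\supseteq D$ that is the identity on $D$. Following [PSS], $D$ *norms* $A$ if, for every $n$ and every $X\in M_n(A)$,
$$\|X\|=\sup\{\|r^*Xc\| : r,c\in M_{n,1}(D),\ \|r\|,\|c\|\le 1\}.$$

**Theorem (Pitts).** *Let $D$ be a regular maximal abelian subalgebra (MASA) of $A$.*

1. *There is exactly one pseudo-expectation $E:A\to I(D)$.*
2. *The set $L=\{x\in A:E(x^*x)=0\}$ is an ideal with $L\cap D=0$. It contains every ideal $K$ with $K\cap D=0$.*
3. *If $L=0$, then $D$ norms $A$.*
4. *For $v\in N$, let $J_v=\{d\in\overline{Dv^*v}:vd=dv\in D\}$. Let $K_v$ be the ideal of $D$ generated by the annihilator of $v^*v$ and the elements $v^*hv-v^*vh$, $h\in D$. Let $P$ be the supremum in $I(D)$ of the positive contractions in $J_v$. Then*
$$E(vd)=vd\quad(d\in J_v),\qquad E(vd)=0\quad(d\in K_v),\qquad |E(v)|^2=v^*v\,P.$$

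These are Theorems 3.10, 3.22 and 9.2 of [P12]; see also the published version [P17]. Parts 1–3 are stated together in [PZ, Theorem 1.4].

**Earlier proofs.** In [P12], part 1 rests on the partial homeomorphism of $\widehat D$ induced by a normalizer and an algebraic description of the interior of its fixed set. For part 2, these partial homeomorphisms are lifted to the projective cover of $\widehat D$, the support of $E(v)$ is computed, and the states arising from $E$ are shown to form an invariant set. Part 3 uses a reduction to countably generated algebras, Baire's theorem, the theory of compatible states, an analysis of equivalence of their representations, and a theorem of [PSS].

Later work has simplified or generalized some of these steps.

- Pitts and Zarikian [PZ, Proposition 3.1] deduce the maximality assertion of part 2 quickly from uniqueness. They also show that uniqueness alone does not make $L$ two-sided.
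- Pitts [P21, Proposition 6.2 and Theorem 6.5] proves an invariance property of $E$, and part 2, for all regular inclusions with $D$ abelian and a unique pseudo-expectation.
- Uniqueness follows if a dense set of pure states of $D$ extend uniquely [PSZ, Appendix A]. Exel and Pitts [EP] develop the corresponding ideal theory. For regular MASAs, this density is proved in [P12] under a countability hypothesis.
- Kwaśniewski and Meyer [KM, Theorem 3.6] prove uniqueness for aperiodic inclusions. To apply this one must first verify aperiodicity, and two-sidedness of $L$ needs a further argument.

**What is new.** The statement is Pitts's. Our contribution is the proof, which has three steps.

- Expanding one product replaces the analysis of fixed sets (Lemma 1).
- The condition $E(a)=0$ is expressed by inequalities inside $A$ (Lemma 2). Conjugating them by a normalizer shows that $L$ is two-sided. No action on $I(D)$ and no invariance of $E$ is needed.
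- Lemma 1, applied to finitely many products $w^*v$, gives elements of $D$ that act with rank at most one on a prescribed finite-dimensional space. Norming follows directly.

The proof uses no partial homeomorphisms, groupoids, Baire category or countable reduction, and it quotes no result about regular inclusions, pseudo-expectations or norming.

Several ideas are borrowed. The elements $v^*hv-v^*vh$ and the split into two cases in Lemma 1 come from [P12]. Lemma 2 adapts the extension argument of [PZ, Proposition 3.1], and is close to the order-theoretic characterization of uniqueness in that paper. The rescaling that ends Section 4 is the cyclic-vector argument of Smith [S], also used in [PSS].

## 2. Uniqueness

The algebra $I(D)$ is abelian. Write $I(D)=C(Y)$ with $Y$ compact Hausdorff, and regard elements of $D$ as functions on $Y$. Positive maps into $C(Y)$ are automatically completely positive. We use the two defining properties of the injective envelope [H, HP].

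- **Injectivity.** Every unital positive map from an operator subsystem of $A$ into $C(Y)$ extends to a unital positive map on $A$.
- **Essentiality.** Every nonzero ideal of $C(Y)$ meets $D$ nontrivially. That is, for each nonempty open $O\subseteq Y$, some nonzero $d\in D$ vanishes off $O$.

A state $\varphi$ of $A$ *lies over* $y\in Y$ if $\varphi(d)=d(y)$ for all $d\in D$. We write $\Omega$ for its GNS vector and omit the name of the representation. Since $\|(d-d(y))\Omega\|^2=\varphi(|d-d(y)|^2)=0$, we have
$$d\Omega=d(y)\Omega,\qquad \varphi(dad')=d(y)\varphi(a)d'(y)\qquad(d,d'\in D,\ a\in A).\tag{1}$$
If $E$ is a pseudo-expectation, the state $\varphi_y(a)=E(a)(y)$ lies over $y$. In particular, $E$ is a $D$-bimodule map.

Fix $v\in N$. For $h\in D$ put $k_h=v^*hv-v^*vh\in D$, and define open sets
$$U_v=\{y: k_h(y)\ne0\text{ for some }h\in D\},$$
$$W_v=\{y: d(y)\neq 0\text{ for some }d\in D\text{ with }vd\in D\}.$$

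**Lemma 1.** *The open set $Y_v=U_v\cup W_v$ is dense in $Y$. For each $y\in Y_v$ there are $\lambda\in\mathbb C$ and $e\in D$ with $e(y)=1$ such that every state $\varphi$ over $y$ satisfies*
$$ev\,\Omega=\lambda\Omega,\qquad\text{and hence}\qquad\varphi(v)=\lambda .$$
*If $y\in U_v$, then $\lambda=0$.*

*Proof.* Let $O$ be a nonempty open set disjoint from $U_v$. Choose a nonzero $d\in D$ vanishing off $O$, and put $w=vd$. For every $h\in D$ we have $d^*k_hd=0$, that is, $w^*hw=w^*wh$. Therefore
$$(hw-wh)^*(hw-wh)=w^*h^*hw-(w^*h^*w)h-h^*(w^*hw)+h^*(w^*w)h=0,$$
because each of the four products equals $w^*w\,h^*h$. So $w$ commutes with $D$, and $w\in D$ by maximality. Thus $O$ meets $W_v$, which proves density.

If $y\in W_v$, choose $d$ with $vd\in D$ and $d(y)=1$. By (1), $v\Omega=vd\,\Omega=(vd)(y)\Omega$. Take $e=1$ and $\lambda=(vd)(y)$.

If $y\in U_v$, choose $h$ with $k_h(y)\ne0$, and put $\alpha=(v^*v)(y)$ and $\beta=(v^*hv)(y)$. Since $h$ commutes with $vv^*$,
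$$hv(v^*v)=v(v^*hv).\tag{2}$$
Applying (2) to $\Omega$ gives $(\beta-\alpha h)v\Omega=0$. The function $\beta-\alpha h$ has value $k_h(y)$ at $y$. Take $e=(\beta-\alpha h)/k_h(y)$ and $\lambda=0$.

In both cases (1) gives $\varphi(v)=\varphi(ev)=\lambda$. ∎

**Proof of part 1.** A pseudo-expectation exists by injectivity. If $E$ and $E'$ are two of them and $v\in N$, then by Lemma 1 the continuous functions $E(v)$ and $E'(v)$ agree on the dense set $Y_v$. Hence $E=E'$ on $N$, and by regularity on $A$. ∎

## 3. The left kernel

**Lemma 2.** *Let $a\in A$ be positive. Then $E(a)=0$ if and only if every self-adjoint $d\in D$ with $d\le a$ satisfies $d\le0$.*

*Proof.* If $E(a)=0$ and $d\le a$, then $d=E(d)\le0$.

Conversely, suppose the condition holds. If $a\in D$, it gives $a=0$. Otherwise define $\theta(d+ta)=d$ on the operator system $D+\mathbb Ca$. If $d+ta\ge0$, then $d$ is self-adjoint, $t$ is real, and $-d\le ta\le(1+|t|)a$. The condition gives $d\ge0$. So $\theta$ is unital and positive. By injectivity it extends to a pseudo-expectation, which must be $E$. Hence $E(a)=0$. ∎

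**Proof of part 2.** The set $L$ is a closed left ideal, being the intersection of the left kernels of the states $\varphi_y$. Since $E$ is the identity on $D$, we have $L\cap D=0$.

By regularity, $L$ is a right ideal once we show that $xv\in L$ for all $x\in L$ and $v\in N$. Put $a=x^*x$, and let $d\in D$ be self-adjoint with $d\le v^*av$. Then $vdv^*\le(vv^*)a(vv^*)$. Applying $E$ gives
$$vdv^*\le(vv^*)E(a)(vv^*)=0 .$$
Hence $(v^*v)^2d=v^*(vdv^*)v\le0$, so $d\le0$ at every point where $v^*v\ne0$. At the remaining points $d\le0$ as well, because $d\le\|a\|v^*v$. Lemma 2 gives $E(v^*av)=0$, that is, $xv\in L$.

Finally, let $K$ be an ideal with $K\cap D=0$, and let $x\in K$. If $d\in D$ is self-adjoint and $d\le x^*x$, then the image of $d$ in $A/K$ is $\le0$. The quotient map is injective on $D$, so $d\le0$. By Lemma 2, $x\in L$. ∎

This section uses maximality of $D$ only through uniqueness of $E$. It therefore also proves the generalization of part 2 in [P21, Theorem 6.5].

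## 4. Norming

**Proof of part 3.** Let $X\in M_n(A)$ with $\|X\|>1$. By scaling, it suffices to find contractive columns $r,c$ over $D$ with $\|r^*Xc\|>1$.

*Choosing a point.* Since $L=0$, the direct sum of the GNS representations of the states $\varphi_y$ is faithful, and so preserves the norm of $X$. Thus $X$ has norm greater than $1$ in one of these representations. By regularity, there are $y\in Y$ and columns $a,b$ with entries in the span of a finite set $F\subseteq N$ such that
$$\varphi_y(a^*a)<1,\qquad\varphi_y(b^*b)<1,\qquad|\varphi_y(b^*Xa)|>1.\tag{3}$$
For fixed $a$ and $b$, these conditions are open in $y$. We may therefore assume that $y$ lies in each of the finitely many dense open sets $Y_{w^*v}$, with $v,w\in F$. We work in the GNS representation of $\varphi_y$.

*A cyclic vector.* Let $e\in D$ be the product of the elements that Lemma 1 provides at $y$ for the normalizers $w^*v$. These factors commute and fix $\Omega$, so
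$$e\,w^*v\,\Omega=\varphi_y(w^*v)\Omega=\langle v\Omega,w\Omega\rangle\Omega\qquad(v,w\in F).$$
Put $V=\operatorname{span}F\Omega$. Multiplying by $w$ and using linearity, we obtain
$$(wew^*)\zeta=\langle\zeta,w\Omega\rangle\,w\Omega\qquad(\zeta\in V,\ w\in F).\tag{4}$$
A complex vector space is not a finite union of proper subspaces. So we can choose $\zeta\in V$ that is not orthogonal to any nonzero $w\Omega$ with $w\in F$. Since $wew^*\in D$, equation (4) gives $V\subseteq D\zeta$. Hence there are columns $f,g$ over $D$ with $f\zeta=a\Omega$ and $g\zeta=b\Omega$.

*Rescaling.* For $\varepsilon>0$ put
$$s=(f^*f+\varepsilon)^{1/2},\qquad t=(g^*g+\varepsilon)^{1/2},\qquad c=fs^{-1},\qquad r=gt^{-1}.$$
Then $c$ and $r$ are contractive columns over $D$. For small $\varepsilon$, (3) gives $\|s\zeta\|^2=\varphi_y(a^*a)+\varepsilon\|\zeta\|^2<1$, and likewise $\|t\zeta\|<1$. Therefore
$$\|r^*Xc\|\ \ge\ |\langle r^*Xc\,s\zeta,\,t\zeta\rangle|=|\langle Xf\zeta,g\zeta\rangle|=|\varphi_y(b^*Xa)|>1.\qquad∎$$

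## 5. The values of $E$ on normalizers

**Proof of part 4.** If $d\in J_v$, then $vd\in D$, so $E(vd)=vd$.

The set of $d\in D$ for which $E(vd)=E(v)d$ is zero is an ideal of $D$. It contains each $k_h$, because $E(v)$ vanishes on $U_v$. It contains the annihilator of $v^*v$, because $v^*vd=0$ implies $vd=0$. So it contains $K_v$.

It remains to check $|E(v)|^2=v^*v\,P$ on the dense set $U_v\cup W_v$. Note that $0\le P\le1$.

Let $y\in U_v$, with $k_h(y)\ne0$. For $j\in J_v$ we have $k_hj=v^*\big(h(vj)-(vj)h\big)=0$. So the function $1-\min(1,|k_h|/|k_h(y)|)$ dominates every positive contraction in $J_v$. It vanishes at $y$, and hence $P(y)=0=E(v)(y)$.

Let $y\in W_v$, with $w=vd\in D$ and $d(y)=1$. Put $j=w^*w=ww^*$. Then $j=d^*d\,v^*v$, so
$$|E(v)(y)|^2=|w(y)|^2=j(y)=(v^*v)(y).$$
If this number is zero, we are done. Otherwise, note that
$$jv=vdd^*v^*v=vj\qquad\text{and}\qquad vj=wd^*v^*v\in D,$$
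so $j\in J_v$. Then $\min(1,j/j(y))$ is a positive contraction in $J_v$ with value $1$ at $y$, and hence $P(y)=1$. ∎

This completes the proof of the theorem.

## 6. Two further results of Pitts

The same tools give two other results of [P12]. Neither is used above.

**Corollary 3** ([P12, Theorem 3.8]). *Let $D$ be a MASA in $A$, and suppose a countable set $N_0\subseteq N$ generates $A$ as a closed $D$-bimodule. Then the characters of $D$ with a unique state extension to $A$ are dense in $\widehat D$.*

*Proof.* By Baire's theorem, $\bigcap_{v\in N_0}Y_v$ is dense in $Y$. For $y$ in this set, all states over $y$ agree on $N_0$ by Lemma 1, and hence on $A$ by (1). The restriction map $Y\to\widehat D$ is a continuous surjection, so it carries dense sets to dense sets. ∎

For the second result, $D$ is regular and abelian but need not be maximal. A state $\rho$ is *compatible* if $|\rho(v)|^2\in\{0,\rho(v^*v)\}$ for all $v\in N$. A *C\*-diagonal* is a regular MASA inclusion with a faithful conditional expectation, in which every character of the MASA has a unique state extension. An embedding is *regular* if it maps normalizers to normalizers.

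**Corollary 4** ([P12, Theorem 5.9]). *The pair $(A,D)$ embeds regularly in a C\*-diagonal if and only if the GNS representations of its compatible states are jointly faithful.*

We use Pitts's construction, and verify the extension property by the classical three-colouring argument.

*Proof.* Let $\alpha$ be a regular embedding into a C\*-diagonal $(A_1,D_1)$, whose faithful expectation $E$ is its pseudo-expectation. For each normalizer $u$ of $D_1$, Section 5 shows that $E(u)\big(|E(u)|^2-u^*u\big)$ vanishes on a dense set, and hence everywhere. So every $\varphi_y$ is compatible. The projection $\alpha(1)$ is a normalizer, so it lies in $D_1$. Thus each $\varphi_y\circ\alpha$ is zero or a compatible state of $A$. Faithfulness of $E$ gives joint faithfulness.

Conversely, let $\rho$ be compatible, with GNS vector $\Omega$. By the equality case of the Cauchy–Schwarz inequality, $u\Omega\in\mathbb C\Omega$ whenever $u\in N$ and $\rho(u)\neq0$. Applying this to $d$ or $1+d$ gives $D\Omega=\mathbb C\Omega$. By (2), each nonzero $v\Omega$ with $v\in N$ is then an eigenvector for $D$.

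If $v,w\in N$ and $\lambda=\langle v\Omega,w\Omega\rangle\ne0$, then $w^*v\Omega=\lambda\Omega$. Hence $\lambda w\Omega=(ww^*)v\Omega\in\mathbb Cv\Omega$. So the distinct lines $\mathbb Cv\Omega$ are orthogonal. They span the GNS space, and every normalizer maps each of them into one of them.

Summing over all compatible states, we represent $A$ faithfully on some $\ell^2(S)$ so that every normalizer is *monomial*: its matrix has at most one nonzero entry in each column and, by taking adjoints, in each row. The bounded monomial operators form a \*-semigroup normalizing $D_1=\ell^\infty(S)$. Let $A_1$ be their closed span. Then $D_1$ is a regular MASA in $A_1$, the diagonal map $\Delta$ is a faithful conditional expectation, and $A$ embeds regularly in $A_1$.

Let $\varphi$ be a state of $A_1$ that is multiplicative on $D_1$, and let $u$ be monomial with zero diagonal. The graph on $S$ joining $s$ and $t$ when $u_{st}\ne0$ or $u_{ts}\ne0$ has degree at most two, so it is three-colourable. The colours give projections $p_1,p_2,p_3\in D_1$ with sum $1$ and $p_iup_i=0$. For some $i$ we have $\varphi(p_i)=1$, and then $\varphi(u)=\varphi(p_iup_i)=0$. Thus $\varphi=\varphi\circ\Delta$, which proves unique extension. ∎
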